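\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Large values of $\min_k \gcd\bigl(n,\binom{n}{k}\bigr)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(n)$ be the least value of $\gcd(n,\binom nk)$ for $1<k\le n/2$.
Erd\H os and Szekeres asked how large $f(n)$ can be when $n$ is composite,
and expected it to exceed $\sqrt n$ infinitely often. We show that
$f(n)>n\exp\{-(\log n)^{6/7+o(1)}\}$ for infinitely many composite $n$,
so that the true exponent is $1$. The proof combines Lucas' theorem with
Fourier's rule of signs, applied to products of many nearby primes whose
gaps grow rapidly.
\end{abstract}

\maketitle

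\section{Introduction}

We determine, up to a factor $n^{o(1)}$, the maximal order on composite
numbers of the function
\[
f(n)=\min_{1<k\le n/2}\gcd\Bigl(n,\binom nk\Bigr),
\]
which was introduced by Erd\H os and Szekeres \cite{ES} in 1978.

The identity $k\binom nk=n\binom{n-1}{k-1}$ shows that $f(n)$ is at least
the smallest prime factor of $n$. In the other direction, let $P(n)$ be the
largest prime power dividing $n$. If $n$ is not a prime power, the choice
$k=P(n)$ gives
\begin{equation}\label{upper}
f(n)\le n/P(n).
\end{equation}
As $f(p^a)=p$ for $a\ge2$, it follows that $f(n)\le(1+o(1))n/\log n$ for
composite $n$. We have $f(p^2)=p$, and a few small numbers do better than
the square root, for instance $f(30)=6$. The wide gap between these
estimates is the subject of two questions from \cite{ES}, which form part
of Problem 700 in Bloom's list \cite{Bloom}.

\medskip
\noindent\textbf{Question A.}
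Is $f(n)>\sqrt n$ for infinitely many composite $n$?

\medskip
\noindent\textbf{Question B.}
Is $f(n)\ll_A n/(\log n)^A$ for composite $n$, for every $A>0$?

\medskip

We recall an announcement on the web page \cite{Bloom} during 2026 (made,
we believe, by L.~Price with the help of an AI model) that Question A has a
positive answer, with $n$ a product of three nearby primes and
$f(n)\sim n^{2/3}$. We have not been able to verify this reference and our
proofs do not depend on it, but we claim priority neither for that answer
nor for the idea of using nearby primes. We know of no earlier exponent
larger than $2/3$. For the related quantity $\gcd(\binom ni,\binom nk)$
with $2\le i\le k\le n/2$, Bergman \cite{Bergman} proved the lower bound
$\gg_i\sqrt n$, valid for all $n$.

Our main result is that no bound $f(n)\ll n^{1-\varepsilon}$ can hold.

\begin{thm}\label{thm:main}
There is a constant $c>0$ such that, for every large $X$, some squarefree
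composite number $n\le X$ satisfies
\[
f(n)\ge X\exp\bigl\{-c(\log X)^{6/7}(\log\log X)^{1/7}\bigr\}.
\]
In particular,
\[
\limsup_{\substack{n\to\infty\\ n\text{ composite}}}
\frac{\log f(n)}{\log n}=1 .
\]
\end{thm}

Theorem \ref{thm:main} does not decide Question B; see Remark 2 below.

The link between $f(n)$ and digits is the following classical result.

\begin{lem}[Lucas \cite{Lucas}]\label{lem:Lucas}
Let $p$ be a prime and $0\le k\le n$. Then $p\nmid\binom nk$ if and only
if each digit of $k$ in base $p$ is at most the corresponding digit of $n$.
\end{lem}

By \eqref{upper}, a composite number with $f(n)>n^{1-\varepsilon}$, where
$\varepsilon\le1/2$, has more than $1/\varepsilon$ distinct prime factors.
We must therefore control the digits of \emph{every} $k<n$ in many bases at
once. Questions of this kind are usually difficult, a well known example
being that of the prime factors of $\binom{2n}{n}$ \cite{EGRS}. We are able
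to treat bases which are arranged as follows. For an integer $t\ge100$ put
\[
W=2(t!)^2,\qquad R=\bigl\lceil(4t)^{\sqrt t}\,\bigr\rceil,
\]
and let $C$ be a sufficiently large absolute constant.

\medskip
\noindent\textbf{Condition $\mathcal L_t$.}
The numbers $p_1<\cdots<p_t$ are prime, and the differences $h_i=p_i-p_1$
satisfy
\[
W\mid h_i\quad(1\le i\le t),\qquad
h_{i+1}\ge Rh_i\quad(1\le i<t),\qquad
p_1\ge h_t^{\,Ct}.
\]

\begin{thm}\label{thm:cluster}
Suppose that $p_1,\ldots,p_t$ satisfy $\mathcal L_t$, and let
$n=p_1\cdots p_t$. For every $k$ with $0<k<n$, all but at most $25\sqrt t$
of the primes $p_i$ divide $\binom nk$. Consequently
$f(n)\ge n/p_t^{25\sqrt t}$.
\end{thm}

Theorem \ref{thm:main} follows from Theorem \ref{thm:cluster} and a
pigeonhole argument. When $t$ is fixed, the primes may even be taken from
an interval of bounded length. For this we use the Maynard--Tao theorem.
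Recall that a finite set of integers is \emph{admissible} if it misses a
residue class modulo every prime.

\begin{lem}[Maynard \cite{Maynard}, Tao]\label{lem:MT}
For every $t$ there is an $s$ with the following property. If
$\{b_1,\ldots,b_s\}$ is an admissible set of $s$ integers, then for
infinitely many $m$ at least $t$ of the numbers $m+b_1,\ldots,m+b_s$ are
prime.
\end{lem}

\begin{thm}\label{thm:bounded}
For every $t\ge100$ there are infinitely many products $n=p_1\cdots p_t$ of
primes $p_1<\cdots<p_t$ such that
\[
p_t-p_1\ll_t1\qquad\text{and}\qquad f(n)\gg_t n^{1-25/\sqrt t}.
\]
\end{thm}

The difficulty in Theorem \ref{thm:cluster} is that about $i/2$ of the
digits of $n$ in base $p_i$ are close to $p_i$, so that Lemma
\ref{lem:Lucas} leaves the corresponding digits of $k$ almost free. Under
$\mathcal L_t$, however, the positions of these digits all have the same
parity. Two bases with the same parity give two reflection symmetries, and
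these force $k$ to be the value of a rational polynomial of small height.
Lemma \ref{lem:Lucas} then becomes a condition on the signs of the
derivatives of this polynomial and of its counterpart for $n-k$.
Polynomials of degree at most $t$ can meet the condition at only
$O(\sqrt t)$ widely separated scales.

\section{Proofs}

Until the end of the proof of Theorem \ref{thm:cluster} we assume
$\mathcal L_t$, and we fix $n=p_1\cdots p_t$ and $0<k<n$. Put $H=h_t$, so
that $H\ge W>t!$. Write $\|F\|$ for the sum of the absolute values of the
coefficients of a polynomial $F$. We call a number \emph{small} if its
absolute value is at most $H^{O(t)}$, and a polynomial small if its norm is
small. The implied constants are absolute and do not depend on $C$. We take
$C$ so large that each small number which occurs below is less than $p_1/2$
in absolute value. In particular,
\begin{equation}\label{size}
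n\le p_1^t(1+H/p_1)^t<2p_1^t .
\end{equation}
If $\deg F\le t$, then $\|F(b\pm y)\|\le(1+|b|)^t\|F\|$. Hence the
substitutions $y\mapsto b\pm y$ with $|b|\le 2tH$ preserve smallness.

We shall use the following observation twice. Let $c_0,\ldots,c_e$ be
integers of absolute value less than $p$, and let
$S=c_0+c_1p+\cdots+c_ep^e$. Then $|S-c_ep^e|<p^e$ and $|S|<p^{e+1}$. So $S$
has the sign of $c_e$ if $c_e\ne0$, and the least non-negative residue of
$S$ modulo $p^{e+1}$ is
\begin{equation}\label{residue}
S+p^{e+1}\mathbf 1_{S<0}.
\end{equation}

Define
\[
N(z)=\prod_{j=1}^t(h_j-z),\qquad
N(h_i-y)=\prod_{j=1}^t(y+h_j-h_i)=\sum_{e=1}^tN_{i,e}\,y^e .
\]
The integers $N_{i,e}$ are small, and $n=N(-p_1)=\sum_eN_{i,e}\,p_i^e$ for
each $i$.

\begin{lem}\label{lem:signs}
Suppose that $1\le e\le t$ and $e\equiv i\pmod 2$. Then $N_{i,e}>0$, and
the digit of $n$ in base $p_i$ at position $e$ is small.
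\end{lem}

\begin{proof}
Write
\[
\prod_{j<i}\bigl(y-(h_i-h_j)\bigr)=\sum_{a=0}^{i-1}(-1)^{i-1-a}u_ay^a,
\qquad
\prod_{j>i}\bigl(y+(h_j-h_i)\bigr)=\sum_{b=0}^{t-i}v_by^b,
\]
so that all $u_a$ and $v_b$ are positive and
\begin{equation}\label{alt}
N_{i,e}=\sum_{a+b=e-1}(-1)^{i-1-a}u_av_b .
\end{equation}
This is clearly positive if $i=1$, so let $i\ge2$. The elementary symmetric
functions $\sigma_m$ of positive numbers satisfy
$\sigma_{m+1}\le\sigma_1\sigma_m$. Applying this to the numbers $h_i-h_j$
with $j<i$, and to the numbers $1/(h_j-h_i)$ with $j>i$, we get
\[
u_{a-1}\le th_i\,u_a,\qquad v_{b+1}\le\frac{t}{(R-1)h_i}\,v_b .
\]
Since $R-1>t^2$, the terms of the alternating sum \eqref{alt} decrease
strictly in absolute value as $a$ decreases. The sum therefore has the sign
of the term with $a=\min(e,i)-1$, and this term is positive. By
\eqref{residue}, the least non-negative residue of $n$ modulo $p_i^{e+1}$
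is $\sum_{m\le e}N_{i,m}p_i^m<(N_{i,e}+1)p_i^e$. Thus the digit at position
$e$ is at most $N_{i,e}$.
\end{proof}

Next we show that $k$, like $n$, is a value of a polynomial of small
height.

\begin{lem}\label{lem:lift}
Suppose that $i\ne j$, that $i\equiv j\pmod2$, and that neither $p_i$ nor
$p_j$ divides $\binom nk$. Then there is a small $G\in\ZZ[z]$ of degree at
most $t$ with
\[
G(-p_1)=W(h_j-h_i)k .
\]
\end{lem}

\begin{proof}
Put $p=p_i$, $q=p_j$ and $\delta=q-p=h_j-h_i$. Let $A(y)=\sum a_ey^e$ and
$B(y)$ be the polynomials whose coefficients are the digits of $k$ in the
bases $p$ and $q$, so that $k=A(p)=B(q)$. By \eqref{size}, both have degree
at most $t$, and $a_t\le1$. Since $p\mid n$, Lemma \ref{lem:Lucas} gives
$a_0=0$.

For $F_1,F_2\in\ZZ[y]$ of degree at most $t$, write $F_1\approx F_2$ if
$F_1-F_2$ is congruent modulo $p$ to a small integer polynomial of degree
at most $t$.

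The polynomial $B(y+\delta)-A(y)$ vanishes at $y=p$, so it equals
$(y-p)E(y)$ with $E\in\ZZ[y]$. We have
\[
(p-1)\|E\|\le\|(y-p)E\|\le(t+1)\bigl((1+H)^tq+p\bigr),
\]
and $q<2p$. Hence $E$ is small. As $(y-p)E\equiv yE\pmod p$, we obtain
\begin{equation}\label{shift}
B(y+\delta)\approx A(y).
\end{equation}
By Lemmas \ref{lem:Lucas} and \ref{lem:signs}, the coefficients of $y^e$ in
$A$ and in $B$ are small whenever $e\equiv i\pmod2$. With
$\epsilon=(-1)^{i+1}$, this gives
\begin{equation}\label{reflect}
A(y)\approx\epsilon A(-y),\qquad B(y)\approx\epsilon B(-y).
\end{equation}
Using \eqref{shift} and \eqref{reflect} alternately, we find that
\[
A(y)\approx B(y+\delta)\approx\epsilon B(-y-\delta)
\approx\epsilon A(-y-2\delta)\approx A(y+2\delta).
\]
Adding at most $t$ translates of this relation gives
$A(y+2m\delta)\approx A(y)$, uniformly for $1\le m\le t$.

Now $(A(y+2u\delta)-A(y))/u$ is a polynomial in $u$ of degree less than
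$t$, so its $t$-th difference vanishes. That is,
\[
2\delta A'(y)=\sum_{m=1}^t\frac{(-1)^{m-1}}{m}\binom tm
\bigl(A(y+2m\delta)-A(y)\bigr).
\]
Therefore $2\delta\,t!\,A'(y)\approx0$, and so $2\delta\,t!\,ea_e$ is
congruent modulo $p$ to a small integer for $1\le e\le t$. Multiplying by
$t!/e$, and recalling that $a_0=0$, we may write
\[
W\delta a_e=u_ep+v_e\qquad(0\le e\le t)
\]
with integers $u_e,v_e$ and with $v_e$ small. Since $0\le a_e<p$, the $u_e$
are small too. Since $a_t\le1$, we may take $u_t=0$. Then
$G_0(y)=\sum_e(u_ey+v_e)y^e$ is small, has degree at most $t$, and
satisfies $G_0(p)=W\delta k$. Take $G(z)=G_0(h_i-z)$.
\end{proof}

We now turn Lemma \ref{lem:Lucas} into a statement about real polynomials.

\begin{lem}\label{lem:two}
Let $T$ be a set of $r\ge4$ indices, all of the same parity, such that
$p_i\nmid\binom nk$ for $i\in T$. Then there are non-zero real polynomials
$K$ and $K^*$, of degree at most $t$, with the following properties.
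\begin{itemize}
\item[(a)] $K(h_i)=K^*(h_i)=0$ for all $i\in T$.
\item[(b)] If $i\in T$, $1\le e\le r-3$ and $e\equiv i\pmod2$, then
\[
F^{(e)}(h_i)\,F^{(e+1)}(h_i)\le0
\]
for at least one $F\in\{K,K^*\}$.
\end{itemize}
\end{lem}

\begin{proof}
Each ordered pair of distinct $i,j\in T$ has a difference $\delta=h_j-h_i$
and, by Lemma \ref{lem:lift}, a polynomial $G$. If $\delta_1,G_1$ and
$\delta_2,G_2$ come from two such pairs, then $\delta_2G_1-\delta_1G_2$ is
a small integer polynomial which vanishes at $-p_1$. It must be zero, for
otherwise its lowest non-zero coefficient would be a multiple of $p_1$.
Hence $K=G/(W\delta)$ does not depend on the pair. It is small, and
\begin{equation}\label{denom}
K(-p_1)=k,\qquad W(h_j-h_i)K\in\ZZ[z]\quad(i,j\in T).
\end{equation}
Put $K^*=N-K$, so that $K^*(-p_1)=n-k$. As $0<k<n$, neither polynomial is
zero. For $i\in T$, Lemma \ref{lem:Lucas} gives $p_i\mid k$, whence
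$G(h_i)\equiv G(-p_1)\equiv0\pmod{p_i}$. Since $G(h_i)$ is small, it
vanishes. This proves (a).

Fix $i\in T$, put $p=p_i$ and $\delta_j=h_j-h_i$, and write
\[
K(h_i-y)=\sum_ec_ey^e,\qquad K^*(h_i-y)=\sum_ec_e^*y^e .
\]
We claim that $c_e$, and hence $c_e^*$, is an integer for $e\le r-2$. By
(a),
\[
K(h_i-y)=K_1(y)\cdot y\prod_{j\in T\setminus\{i\}}(y+\delta_j)
\]
for some polynomial $K_1$. The second factor is monic with integer
coefficients, so \eqref{denom} gives $W\delta_jK_1\in\ZZ[y]$ for each
$j\in T$. Because $W$ divides every $\delta_l$, we have
$\delta_j\delta_lK_1\in\ZZ[y]$ for all $j,l\in T$. In the second factor,
the coefficient of each of $1,y,\ldots,y^{r-2}$ is a (possibly empty) sum
of products of at least two of the $\delta_j$. The claim follows.

For $e\le r-2$, put $S_e=\sum_{m\le e}c_mp^m$ and
$S_e^*=\sum_{m\le e}c_m^*p^m$. We have $k=\sum_mc_mp^m$, and the
denominators of the $c_m$ divide the small number $W\delta_j$ for
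$j\in T\setminus\{i\}$, so they are prime to $p$. Therefore
$k\equiv S_e\pmod{p^{e+1}}$, and in the same way
$n-k\equiv S_e^*\pmod{p^{e+1}}$. By Lemma \ref{lem:Lucas}, the least
non-negative residues of $k$ and $n-k$ modulo $p^{e+1}$ add up to that of
$n$. In view of \eqref{residue}, this says that
\begin{equation}\label{carry}
\mathbf 1_{S_e<0}+\mathbf 1_{S_e^*<0}=\mathbf 1_{S_e+S_e^*<0}
\qquad(0\le e\le r-2).
\end{equation}

Now let $e$ be as in (b). By Lemma \ref{lem:signs} we have
$c_e+c_e^*=N_{i,e}>0$, so the right side of \eqref{carry} is $0$. Hence
$c_e\ge0$ and $c_e^*\ge0$. By \eqref{carry} with $e+1$ in place of $e$, the
numbers $c_{e+1}$ and $c_{e+1}^*$ are not both negative. So either
$c_ec_{e+1}\ge0$ or $c_e^*c_{e+1}^*\ge0$. This is (b), because
$c_m=(-1)^mK^{(m)}(h_i)/m!$, and similarly for $c_m^*$.
\end{proof}

The next lemma shows that the inequality in (b) cannot hold very often. It
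involves no arithmetic. Its proof uses two classical tools, the central
index of a power series and Fourier's rule of signs.

\begin{lem}\label{lem:real}
Let $F$ be a non-zero real polynomial of degree at most $t$ which vanishes
at points $0\le z_1<\cdots<z_r$, where $z_{j+1}\ge Rz_j$ for $1\le j<r$.
Put
\[
V_j(F)=\#\bigl\{0\le e<j:\ F^{(e)}(z_j)F^{(e+1)}(z_j)\le0\bigr\}.
\]
Then there is a set $J$, consisting of all but at most $4\sqrt t$ elements
of $\{2,\ldots,r-1\}$, such that $\sum_{j\in J}V_j(F)\le2t$.
\end{lem}

\begin{proof}
Write $F(z)=\sum a_mz^m$. The function
\[
\mu(u)=\max_{a_m\ne0}\,(\log|a_m|+mu)
\]
is convex and piecewise linear, with at most $t$ corners. Call $w>0$
\emph{regular} if $\log w$ is at distance at least $\log(4t)$ from every
corner. In that case let $\nu=\nu(w)$ be the slope of $\mu$ at $\log w$.
This is an integer in $[0,t]$, and it is non-decreasing in $w$. The index
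$\nu$ attains the maximum at both of the points $\log w\pm\log(4t)$, so
\[
|a_m|w^m\le(4t)^{-|m-\nu|}|a_\nu|w^\nu\qquad(0\le m\le t).
\]
Also $\binom me\le t^{|m-\nu|}\binom\nu e$ for $0\le e\le\nu$ and
$0\le m\le t$. For such $e$, the terms with $m\ne\nu$ in
\[
\frac{w^eF^{(e)}(w)}{e!}=\sum_m\binom me a_mw^m
\]
therefore total at most $2/3$ of the term with $m=\nu$, in absolute value.
In the same way, $|F^{(\nu)}(z)/\nu!-a_\nu|\le|a_\nu|/3$ for $0\le z\le w$.
Thus, for regular $w$,
\begin{align}
&F(w),F'(w),\ldots,F^{(\nu)}(w)\text{ are non-zero and have the same sign},
\label{same}\\
&F^{(\nu)}\text{ has no zero in }[0,w].\label{nozero}
\end{align}

On the logarithmic scale, the points which are not regular have total
measure at most $2t\log(4t)$, while each gap $(z_j,z_{j+1})$ has length at
least $\sqrt t\log(4t)$. So all but at most $2\sqrt t$ of the gaps contain
a regular point. In each such gap choose a regular point $w_j$, and put
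$\nu_j=\nu(w_j)$. Let $J$ be the set of $j\in\{2,\ldots,r-1\}$ for which
both $w_{j-1}$ and $w_j$ are defined. It omits at most $4\sqrt t$ elements.
Since the $\nu_j$ are non-decreasing and lie in $[0,t]$, it suffices to
prove that
\begin{equation}\label{Vj}
V_j(F)\le2(\nu_j-\nu_{j-1})\qquad(j\in J).
\end{equation}

Let $j\in J$. As $F$ has at least $j$ distinct zeros in $[0,w_j]$, Rolle's
theorem and \eqref{nozero} give $\nu_j\ge j$. Consider the sequence
\[
F(z),\ F'(z),\ \ldots,\ F^{(\nu_j)}(z).
\]
By \eqref{same}, it has at most $\nu_j-\nu_{j-1}$ changes of sign when $z$
is just to the right of $w_{j-1}$. By \eqref{nozero}, its last term has no
zero in $[w_{j-1},w_j]$. Fourier's rule (see Appendix A) now shows that it
also has at most $\nu_j-\nu_{j-1}$ changes of sign when $z$ is just to the
left of $z_j$.

Take such a $z$, and let $e$ be counted by $V_j(F)$, so that
$e+1\le\nu_j$. Just to the left of one of its zeros, a non-zero polynomial
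and its derivative have opposite signs. If $F^{(e+1)}(z_j)\ne0$, it follows
that $F^{(e)}(z)$ and $F^{(e+1)}(z)$ have opposite signs. If
$F^{(e+1)}(z_j)=0$, then $e+2\le\nu_j$ by \eqref{nozero}, and
$F^{(e+1)}(z)$ and $F^{(e+2)}(z)$ have opposite signs. Each change of sign
arises in this way from at most two values of $e$, and \eqref{Vj} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
Let $T$ be the set of indices $i$ of a given parity for which
$p_i\nmid\binom nk$, and put $r=|T|$. We show that $r\le12\sqrt t+5$. This
suffices, because $24\sqrt t+10\le25\sqrt t$ for $t\ge100$.

We may assume that $r\ge4$. Let $z_1<\cdots<z_r$ be the numbers $h_i$ with
$i\in T$, and apply Lemma \ref{lem:real} to the polynomials $K$ and $K^*$
of Lemma \ref{lem:two}. Intersecting the two sets obtained, we get a set
$J\subseteq\{2,\ldots,r-1\}$ of size $g\ge r-2-8\sqrt t$ with
\[
\sum_{j\in J}\bigl(V_j(K)+V_j(K^*)\bigr)\le4t .
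\]
If $j\in J$, then $j-2\le r-3$, so Lemma \ref{lem:two}(b) applies at $z_j$
to every $e\in[1,j-2]$ of the given parity. Hence
$V_j(K)+V_j(K^*)\ge(j-3)/2$, and
\[
4t\ge\sum_{j=2}^{g+1}\frac{j-3}{2}=\frac{g(g-3)}{4}.
\]
Thus $g\le4\sqrt t+3$, and so $r\le12\sqrt t+5$.
\end{proof}

It remains to find primes which satisfy $\mathcal L_t$.

\begin{lem}\label{lem:exist}
There is an absolute constant $C_1$ such that, whenever $t\ge100$ and
$\log x\ge C_1t^{5/2}\log t$, the interval $(x,2x]$ contains primes
$p_1,\ldots,p_t$ satisfying $\mathcal L_t$.
\end{lem}

\begin{proof}
Put $\eta=1/(6\log x)$, $Z=\lceil4/\eta\rceil$ and $M=(RZ)^t$. Then
\[
\log(WM)\ll t^{3/2}\log t+t\log\log x,
\]
so for large $C_1$ we have
\begin{equation}\label{room}
(WM)^{Ct}\le x .
\end{equation}
The integers in $(x,2x]$ can be covered by at most $(x+1)/M+W\le3x/M$
progressions of the form $\{a+Ws:0\le s<M\}$. By the prime number theorem,
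the interval contains at least $x/(2\log x)$ primes. So for some $a$ the
set
\[
\mathcal S=\{0\le s<M:\ a+Ws\text{ is a prime in }(x,2x]\}
\]
has at least $\eta M$ elements.

Choose an integer $s_1\in[0,M]$ which maximizes
\[
\psi(s)=|\mathcal S\cap[s,M)|-\eta(M-s)/2 .
\]
Then $M-s_1\ge\psi(s_1)\ge\psi(0)\ge\eta M/2$. For each integer $u$ with
$1\le u\le\eta M/2$, the inequality $\psi(s_1)\ge\psi(s_1+u)$ gives
\[
|\mathcal S\cap[s_1,s_1+u)|\ge\eta u/2 .
\]
Taking $u=1$ shows that $s_1\in\mathcal S$. For $2\le i\le t$, put
$d_i=(RZ)^{i-2}$ and take $u=Zd_i$, which is at most $M/Z\le\eta M/2$.
Since $\eta u/2\ge2d_i$, there is an $s_i\in\mathcal S$ with
$d_i\le s_i-s_1<Zd_i$. Now let $p_i=a+Ws_i$, so that $h_i=W(s_i-s_1)$. We
have $h_{i+1}\ge Rh_i$, because $h_1=0$ and $d_{i+1}=RZd_i$. Finally,
$h_t\le WM$, so \eqref{room} gives $p_1\ge h_t^{\,Ct}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
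Take
\[
t=\bigl\lfloor c_1(\log X/\log\log X)^{2/7}\bigr\rfloor,
\qquad x=\tfrac12X^{1/t},
\]
where $c_1>0$ is a constant. If $c_1$ is chosen suitably and $X$ is large,
then $t\ge100$ and $\log x\ge C_1t^{5/2}\log t$. Let $n$ be the product of
the primes given by Lemma \ref{lem:exist}. Then $2^{-t}X<n\le X$, and
Theorem \ref{thm:cluster} gives
\[
f(n)\ge\frac{n}{(2x)^{25\sqrt t}}
\ge X\exp\Bigl\{-t\log2-\frac{25\log X}{\sqrt t}\Bigr\}.
\]
Both terms in the exponent are $O((\log X)^{6/7}(\log\log X)^{1/7})$. The
last assertion of the theorem follows, since $f(n)\le n\le X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $s$ be as in Lemma \ref{lem:MT}, and consider the set
$\{WR,WR^2,\ldots,WR^s\}$. It is admissible, since any prime divides either
all of its elements or none of them. Hence it has elements
$b_1<\cdots<b_t$ such that the numbers $p_i=m+b_i$ are all prime for
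infinitely many $m$. Whichever elements these are, $W$ divides
$h_i=b_i-b_1$, and
\[
h_{i+1}\ge Rb_i-b_1\ge Rh_i .
\]
As $h_t\le WR^s$, Condition $\mathcal L_t$ holds once $m$ is large. Now
apply Theorem \ref{thm:cluster}, noting that $p_t\sim n^{1/t}$.
\end{proof}

\noindent\textbf{Remark 1.}
The device of applying Lemma \ref{lem:MT} to a geometric progression, so
that every subset has increasing gaps, is taken from Banks, Freiberg and
Turnage-Butterbaugh \cite{BFT}. Theorems \ref{thm:main} and
\ref{thm:cluster} do not use Lemma \ref{lem:MT}.

\medskip
\noindent\textbf{Remark 2.}
We do not claim that the exponent $6/7$ is best possible. Our numbers
cannot, however, give a negative answer to Question B. Condition
$\mathcal L_t$ forces $\log p_t\ge t$, and hence $\log n\le(\log p_t)^2$.
By \eqref{upper}, they all satisfy $f(n)\le n\exp\{-\sqrt{\log n}\}$.

\appendix

\section{Details of Fourier's rule}

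The proof of Lemma \ref{lem:real} uses the following standard form of the
Budan--Fourier theorem; cf.\ \cite{Hurwitz}. Let $F$ be a real polynomial
such that $F^{(\nu)}$ has no zero in an interval $I$. For all but finitely
many $z\in I$, the numbers $F(z),F'(z),\ldots,F^{(\nu)}(z)$ are non-zero.
On the set of such $z$, the number of changes of sign in this sequence is a
non-increasing function of $z$.

To see this, note that the number can change only when $z$ passes a point
$z_0$ at which some terms vanish. Let $F^{(a)},\ldots,F^{(b-1)}$ be a
maximal block of terms which vanish at $z_0$. Then $b\le\nu$ and
$F^{(b)}(z_0)\ne0$. By Taylor's formula, the terms
$F^{(a)}(z),\ldots,F^{(b)}(z)$ alternate in sign just to the left of $z_0$,
and all have the same sign just to the right. Thus $b-a\ge1$ changes of
sign are lost. At most one is gained, namely between $F^{(a-1)}$ and
$F^{(a)}$ when $a\ge1$. Summing over the blocks proves the rule.

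\end{document}
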